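\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On Trotter's product formula for regular projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the generators $A$ of $C_0$-semigroups on a Hilbert space for which $(e^{\frac tnA}P)^n$ converges for every orthogonal projection $P$ whose range contains a dense set of vectors from $D(A)$. This happens exactly when the semigroup is holomorphic and quasi-contractive and the numerical range of $A$ lies in a sector of opening less than $\pi$. For any other generator, one such projection gives divergence at every $t>0$, even in the weak operator topology. We also sharpen Matolcsi's characterizations of bounded generators and of closed sectorial forms. It follows that the Zeno product formula fails, with a suitable projection of this kind, for every unbounded self-adjoint operator. The method also disproves Trotter's formula for the unitary groups of two non-negative operators with a densely defined form sum.
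\end{abstract}

\section{Introduction}\label{sec1}

Throughout the paper $A$ generates a $C_0$-semigroup $e^{tA}$ on a complex Hilbert space $H$. We study the behaviour, as $n\to\infty$, of the products
\begin{equation}\label{pro}
(e^{\frac tnA}P)^n,
\end{equation}
where $P$ is a bounded projection. Kato \cite{Ka2} obtained their convergence for sectorial forms and orthogonal projections. Further convergence results and counterexamples are in \cite{AB} and \cite{MS}, and Matolcsi \cite{M1} proved the converse statements. We collect what is known (see \cite{Ka2}, Addendum; \cite{MS}, Theorems 1 and 4; \cite{M1}, Theorems 2 and 3).

\begin{theorem}\label{known}
(a) The products \eqref{pro} converge strongly for all bounded projections and all $t>0$ if and only if $A$ is bounded.

(b) They converge strongly for all orthogonal projections and all $t>0$ if and only if $-A$ is associated with a densely defined closed sectorial form.

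(c) If $A$ is unbounded, then $H$ has an equivalent scalar product for which $e^{tA}$ is not quasi-contractive.
\end{theorem}

Part (a) was extended to Banach spaces in \cite{M2}. The counterexamples in \cite{M1,M2} diverge at $t=1$, and use projections of rank one whose range meets $D(A)$ only in $0$. For such a projection the compression of $A$ is defined on no non-zero vector. It is natural to ask what happens when this degeneracy is excluded.

\begin{definition}
Let $\D$ be a core for $A$. A bounded projection $P$ is \emph{$\D$-regular} if $\D\cap PH$ is dense in $PH$. It is \emph{regular} if it is $D(A)$-regular.
\end{definition}

Our main result, Theorem \ref{main}, shows that \eqref{pro} converges for all regular orthogonal projections if and only if
\begin{itemize}
\item[(R)] $e^{tA}$ is holomorphic and quasi-contractive, and the numerical range of $A$ lies in a sector of opening less than $\pi$, with arbitrary vertex and direction.
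\end{itemize}
This class is strictly larger than Kato's. When (R) fails, we find for any given core $\D$ a $\D$-regular orthogonal projection for which \eqref{pro} converges weakly at no $t>0$. Theorem \ref{main} also strengthens parts (a) and (b) above: the counterexamples can be made to diverge at all times simultaneously, and in (a) they can be taken $\D$-regular.

The most studied case is the Zeno product formula, where $A=-iS$ with $S$ self-adjoint and non-negative, and $D(S^{1/2})\cap PH$ is dense in $PH$. Exner and Ichinose \cite{EI1} proved convergence in $L^2_{\rm loc}$ with respect to $t$. Strong convergence at a fixed time was left open in \cite{EI1,EINZ}, and is asserted in \cite[Theorem 1.1]{EI2}. Corollary \ref{zeno} shows that this assertion is false, and that it fails for every unbounded $S$. For two non-negative self-adjoint operators $S,K$ with a densely defined form sum, the convergence of $(e^{-itS/n}e^{-itK/n})^n$ is likewise known in $L^2_{\rm loc}$ \cite{ExN}. Whether it holds at fixed times is a long-standing question (see \cite{Ca,ExN}). Theorem \ref{unitary} answers it in the negative.

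The technique of successive small perturbations, each visible on its own time scale, is taken from \cite{M1}. Resonances between frequencies and the time step appear in the rank one example of \cite{MS}, and the sign changes of $\sin\tau\lambda$ were singled out as the obstacle to a proof in \cite{EINZ}. We use the fact that a step $\tau$ does not distinguish the frequency $\lambda$ from $\lambda-2\pi/\tau$. A small vector of high frequency can therefore cancel any amount of energy. Much as in Weyl's limit circle case, this selects different extensions of the compression of $A$ along different subsequences.

\section{Main result}\label{sec2}

We fix a core $\D$ and write
\[
T(\tau)=e^{\tau A},\qquad B=B_0=-A,\qquad B_\tau=\tau^{-1}(I-T(\tau))\quad(\tau>0).
\]
The orthogonal projection onto a closed subspace $M$ is $P_M$, and $x\otimes x$ is the operator $u\mapsto(u,x)x$. Adding a real constant to $A$ affects none of our statements, so a quasi-contractive semigroup may be assumed contractive. Since $P(T(\tau)P)^n=(PT(\tau)P)^n$, it suffices to prove divergence for the latter products.

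A \emph{window of order $k$} is an interval $W=[\alpha,\beta]\subset(0,1/k]$ with $1/\alpha-1/\beta\ge k$. Such windows exist arbitrarily close to $0$. If $t\ge1/k$, then $W$ contains a point $t/n$ with $n\in\mathbb N$, and $n\ge kt$.

We use the Trotter--Kato--Chernoff approximation theorem in the following form (\cite[Theorem III.4.9]{EN}, \cite[Theorem IX.3.6]{Ka1}; see also \cite{Ch}).
\begin{itemize}
\item[(TK)] Let $G_j$ be bounded accretive operators on a Hilbert space, and let $(I+G_j)^{-1}$ converge strongly to an operator $R$ with dense range. Then $R=(I+G)^{-1}$, where $-G$ generates a contraction semigroup, and $e^{-tG_j}\to e^{-tG}$ strongly. If $G_j=\tau_j^{-1}(I-C_j)$ with contractions $C_j$ and $\tau_j\to0$, then also $C_j^{n_j}\to e^{-tG}$ strongly whenever $n_j\tau_j\to t$.
\end{itemize}

The proof of the main result rests on two divergence theorems and one convergence theorem. In both divergence theorems the projection is a limit of projections of finite rank, built as follows.

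\begin{definition}\label{succ}
A \emph{pair} $(E,x)$ consists of a finite-dimensional subspace $E\subset\D$ and a unit vector $x\in\D\cap E^\perp$. Its projection is $Q=P_E+x\otimes x$. Let $F\supset QH$ be finite-dimensional and let $0<\eta\le\frac12$. Choose a unit vector $m\in\D\cap F^\perp$ and $\e\in(0,\eta]$, and put
\[
e=\sqrt{1-\e^2}\,x-\e m,\qquad z=\e x+\sqrt{1-\e^2}\,m,\qquad E'=E\oplus\C e.
\]
Any pair $(E',x')$ with $\|x'-z\|\le\eta$ is called an \emph{$(F,\eta)$-successor} of $(E,x)$.
\end{definition}

\begin{lemma}\label{glue}
Suppose that pairs $(E_k,x_k)$ with projections $Q_k$, windows $W_k$ and numbers $\delta_k>0$ are constructed recursively for $k\ge0$. Once those of index at most $k$ are known, one can prescribe $F_k$ and $\eta_k$ so that the following holds. If each $(E_{k+1},x_{k+1})$ is an $(F_k,\eta_k)$-successor of $(E_k,x_k)$, then $Q_k$ converges strongly to the orthogonal projection $P$ onto the closure of $\bigcup_kE_k$, and
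\begin{equation}\label{close}
\|(PT(\tau)P-Q_kT(\tau)Q_k)Q_k\|\le\delta_k\qquad(\tau\in W_k\cup\{0\}).
\end{equation}
In particular, $P$ is $\D$-regular.
\end{lemma}

\begin{proof}
Put $N=\sup_{\tau\le1}\|T(\tau)\|$ and $\theta_k=\delta_k/(2N+2)$. The set
\[
\mathcal K_k=\{T(\tau)u:\ \tau\in W_k\cup\{0\},\ u\in Q_kH,\ \|u\|\le1\}
\]
is compact. Choose a finite-dimensional $F_k\supset F_{k-1}+Q_kH$ such that every point of $\mathcal K_k$ lies within $\theta_k$ of $F_k$. Choose $\eta_k\le\eta_{k-1}/2$ with $4N\eta_k\le\theta_k$. Here $F_{-1}=\{0\}$ and $\eta_{-1}=1$.

In the notation of Definition \ref{succ},
\[
Q_{k+1}=Q_k+m\otimes m+(x_{k+1}\otimes x_{k+1}-z\otimes z).
\]
Hence $Q_{k+1}-Q_k$ has norm at most $2\eta_k$ on $F_k$, and $Q_l-Q_k$ has norm at most $4\eta_k$ on $F_k$ for all $l>k$. All the $Q_k$ vanish on $(\bigcup_k F_k)^\perp$, so they converge strongly to an orthogonal projection $P$. Since $x_{k+1}\in F_{k+1}$ and $\|P_{F_k}x_{k+1}\|\le2\eta_k$, we have $x_k\to0$ weakly. Thus $P_{E_k}\to P$ strongly, which identifies the range of $P$.

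For $y\in\mathcal K_k$ we obtain $\|(P-Q_k)y\|\le4N\eta_k+\theta_k\le2\theta_k$. Now \eqref{close} follows from
\[
(PT(\tau)P-Q_kT(\tau)Q_k)Q_k=PT(\tau)(P-Q_k)Q_k+(P-Q_k)T(\tau)Q_k.\qedhere
\]
\end{proof}

\begin{theorem}\label{growth}
If $e^{tA}$ is not quasi-contractive, then there is a $\D$-regular orthogonal projection $P$ such that $\sup_n\|(Pe^{\frac tnA}P)^n\|=\infty$ for every $t>0$.
\end{theorem}

\begin{proof}
Let $q(u)=\re(Au,u)$. Call a finite-dimensional subspace $E\subset\D$ \emph{good} if $q$ is unbounded above on the unit sphere of $\D\cap E^\perp$. By the Lumer--Phillips theorem and the core property, $\{0\}$ is good.

\emph{Step 1. If $E$ is good, then every unit vector $z\in\D\cap E^\perp$ is a limit of unit vectors $z_j\in\D\cap E^\perp$ with $q(z_j)\to\infty$.}

Take $y_j\in\D\cap E^\perp$ with $y_j\to0$ and $q(y_j)\to\infty$. Since $q(z+y_j)+q(z-y_j)=2q(z)+2q(y_j)$, we can normalize one of the vectors $z\pm y_j$ to get $z_j$.

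\emph{Step 2. If $E$ is good and $f_1,f_2\in X:=\D\cap E^\perp$ are linearly independent, then at least one of the spaces $E\oplus\C f_1$, $E\oplus\C f_2$ is good.}

Otherwise, for some constant $C$, the Hermitian form $p(u)=C\|u\|^2-q(u)$ is non-negative on both $X\cap f_1^\perp$ and $X\cap f_2^\perp$. Let $v_1,v_2$ be the basis of ${\rm span}\{f_1,f_2\}$ dual to $f_1,f_2$. Each $u\in X$ can be written as $u_0+a_1v_1+a_2v_2$ with $u_0\in X\cap\{f_1,f_2\}^\perp$ and $a_i=(u,f_i)$. The vectors $u_0$ and $v_i$ lie in a common subspace on which $p\ge0$, so $|p(u_0,v_i)|^2\le p(u_0)p(v_i)$. With constants independent of $u$ we get
\[
p(u)\ge p(u_0)-C_1p(u_0)^{1/2}\|u\|-C_1\|u\|^2\ge-C_2\|u\|^2 .
\]
This contradicts the assumption that $E$ is good.

\emph{Step 3. Construction of $P$.}

We apply Lemma \ref{glue}, starting with $E_0=\{0\}$ and arbitrary $x_0,W_0,\delta_0$. Suppose that $E_{k-1}$ is good. The space $H$ is infinite-dimensional, so there is a unit vector $m\in\D\cap F_{k-1}^\perp$. Two different values of $\e$ give linearly independent vectors $e$. By Step 2 we can therefore choose $\e$ so that $E_k$ is good.

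By Step 1 we can choose $x_k$ so that the trace of $Q_kA|_{Q_kH}$ has as large a real part as we like. We arrange that this operator has an eigenvalue with real part greater than $k$. The same then holds for $-Q_kB_\tau|_{Q_kH}$ when $\tau$ is small. So there is a window $W_k$ of order $k$ on which $Q_kT(\tau)Q_k$ has spectral radius at least $1+k\tau$. Choose $\delta_k$ so that $nN^n\delta_k\le1$ for all $n\le k/\min W_k$, with $N$ as in the proof of Lemma \ref{glue}.

Let $t\in[1/k,k]$ and $\tau=t/n\in W_k$. By \eqref{close} and telescoping,
\[
\|(PT(\tau)P)^n\|\ge\|(Q_kT(\tau)Q_k)^n\|-nN^n\delta_k\ge(1+k\tau)^n-1\ge kt.
\]
For fixed $t$ this applies to all large $k$.
\end{proof}

Next we turn to contraction semigroups. For these, the Hermitian forms
\[
h_\tau(u,v)=\tfrac12\big((B_\tau u,v)+(u,B_\tau v)\big),\qquad h_\tau(u)=h_\tau(u,u)\qquad(\tau\ge0)
\]
are non-negative, and $\|B_\tau u\|\le\|Bu\|$ for $u\in D(A)$. Writing $(B_\tau g,u)=2h_\tau(g,u)-(g,B_\tau u)$ and using the Cauchy--Schwarz inequality, we get
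\begin{equation}\label{cross}
|(B_\tau u,g)|+|(B_\tau g,u)|\le2\|Bu\|\,\|g\|+2\big(h_\tau(g)\,\|Bu\|\,\|u\|\big)^{1/2}
\end{equation}
for $u,g\in D(A)$ and $\tau\ge0$. For a sign $\sigma=\pm1$, consider the condition that for some $C$
\begin{equation}\tag{S$_\sigma$}
\sigma\im(Bu,u)\le C\big(h_0(u)+\|u\|^2\big)\qquad(u\in D(A)).
\end{equation}
The operator $B$ is associated with a densely defined closed sectorial form exactly when both conditions hold \cite[\S VI.2]{Ka1}. Its numerical range lies in a sector of opening less than $\pi$ exactly when at least one holds. Indeed, (S$_\sigma$) places the numerical range of $I+B$ in $\{\re \zeta\ge0,\ \sigma\im \zeta\le C\re \zeta\}$. If both fail, the numerical range has points tending to infinity in each of the directions $\pm i$.

\begin{lemma}\label{probe}
Suppose that $e^{tA}$ is contractive and that (R) fails. Then for every $r\in\R$ there are vectors $g_j\in\D$ and windows $W^{(j)}$ of order $j$ such that
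\begin{equation}\label{pr}
\|g_j\|\to0,\qquad h_0(g_j)\to0,\qquad\sup_{\tau\in W^{(j)}}|(B_\tau g_j,g_j)-ir|\to0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r\ne0$. Suppose first that both conditions (S$_\sigma$) fail. Using the sign of $r$, the core property and scaling, we find $g_j\in\D$ with $\im(Bg_j,g_j)=r$ and $h_0(g_j)+\|g_j\|^2\to0$. Any windows sufficiently close to $0$ will do.

In the remaining case the semigroup is not holomorphic. By the resolvent criterion for holomorphy \cite[Corollary 3.7.18]{ABHN},
\[
\sup_{\omega\in\R}|\omega|\,\|(I+B-i\omega)^{-1}\|=\infty .
\]
These resolvents are contractions. Hence there are real numbers $\omega_l$ of a constant sign $\sigma$, with $|\omega_l|\to\infty$, and unit vectors $y_l\in\D$ such that $\|(B-i\omega_l)y_l\|=o(|\omega_l|)$. In particular $h_0(y_l)=o(|\omega_l|)$. From $\|T(\tau)y_l-e^{-i\tau\omega_l}y_l\|\le\tau\|(B-i\omega_l)y_l\|$ we obtain, for $\tau=\theta/|\omega_l|$ and uniformly in $\theta>0$,
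\[
(B_\tau y_l,y_l)=|\omega_l|\big(\phi(\theta)+o(1)\big),\qquad\phi(\theta)=\frac{1-e^{-i\sigma\theta}}{\theta}.
\]
Now $\phi(2\pi)=0$ and $\phi'(2\pi)=i\sigma/2\pi$. So $\phi/|\phi|$ tends to $i$ on one side of $2\pi$ and to $-i$ on the other. Given $j$, we can thus find $\kappa>0$ and $0<\theta_0<\theta_1$ with $|\kappa\phi(\theta)-ir|<1/j$ on $[\theta_0,\theta_1]$. With $l$ sufficiently large, take
\[
g_j=(\kappa/|\omega_l|)^{1/2}y_l,\qquad W^{(j)}=[\theta_0/|\omega_l|,\ \theta_1/|\omega_l|].\qedhere
\]
\end{proof}

The next lemma will tell the limits of different subsequences apart at every time.

\begin{lemma}\label{distinct}
Let $x$ be a unit vector, let $\re\zeta_0\ge0$, and put $\rho(c)=(1+\zeta_0+ic)^{-1}$ for $c\in[0,1]$. There is $\gamma>0$ with the following property. Suppose that the operators $-G_c$, $c\in[0,1]$, generate contraction semigroups on a closed subspace $M$. Suppose also that $R(c)=(I+G_c)^{-1}P_M$ is compact, is norm continuous in $c$, and satisfies $\|R(c)-\rho(c)\,x\otimes x\|\le\gamma$. Then for each $t>0$ the set $\{e^{-tG_c}:c\in[0,1]\}$ is uncountable.
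\end{lemma}

\begin{proof}
Take $4\gamma$ smaller than both $\min|\rho|$ and $|\rho(1)-\rho(0)|$. On the circle of radius $2\gamma$ about $\rho(c)$, the resolvent of $\rho(c)\,x\otimes x$ has norm $1/(2\gamma)$. By the usual argument with Riesz projections, $R(c)$ has exactly one eigenvalue $\mu(c)$ inside this circle, and $\mu$ is continuous. Moreover $\mu(c)\ne0$ and $\mu(0)\ne\mu(1)$.

Thus $\lambda(c)=\mu(c)^{-1}-1$ is an eigenvalue of $G_c$, and $\lambda$ is continuous and not constant. The continuous function $c\mapsto e^{-t\lambda(c)}$ is then not constant either, so it takes uncountably many values. On the other hand, each single operator $e^{-tG_c}$ has only countably many eigenvalues. This follows from the compactness of $R(c)$ and the spectral mapping theorem for the point spectrum \cite[Theorem IV.3.7]{EN}.
\end{proof}

\begin{theorem}\label{osc}
Suppose that $e^{tA}$ is contractive and that (R) fails. Then there is a $\D$-regular orthogonal projection $P$ such that, for every $t>0$, the sequence $(Pe^{\frac tnA}P)^n$ has uncountably many different strong subsequential limits.
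\end{theorem}

\begin{proof}
We apply Lemma \ref{glue}. Along with each pair $(E_k,x_k)$ we construct a real affine function $s_k$ on $[0,1]$, and we put
\[
L_k(c)=Q_kB|_{Q_kH}+is_k(c)\,x_k\otimes x_k,\qquad R_k(c)=(I+L_k(c))^{-1}Q_k .
\]
The operator $L_k(c)$ is accretive on $Q_kH$, so $\|R_k(c)\|\le1$.

Start with $E_0=\{0\}$, arbitrary $x_0,W_0,\delta_0$, and $s_0(c)=c$. Then $R_0(c)=\rho(c)\,x_0\otimes x_0$ with $\zeta_0=(Bx_0,x_0)$. Let $\gamma$ be given by Lemma \ref{distinct}, and fix a sequence $(c_k)$ which is dense in $[0,1]$. We shall choose the successors, and windows $W_{k+1}$ of order $k+1$, so that
\begin{align}
\|R_{k+1}(c)-R_k(c)\|&\le2^{-k-1}\gamma&&(c\in[0,1]),\label{ind1}\\
\|(I+Q_{k+1}B_\tau Q_{k+1})^{-1}Q_{k+1}-R_k(c_k)\|&\le2^{-k-1}\gamma&&(\tau\in W_{k+1}).\label{ind2}
\end{align}
We always take $\delta_k=(\min W_k)/k$ for $k\ge1$. Assume that stage $k$ is complete, so that $F_k$ and $\eta_k$ are prescribed, and set $\e=\eta_k$.

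\emph{Step 1. There are unit vectors $m\in\D\cap F_k^\perp$ with $|(Bm,m)|$ arbitrarily large.}

Since (R) fails, $B$ is unbounded, and by polarization so is its numerical range. Take $y_j\in\D$ with $y_j\to0$ and $|(By_j,y_j)|=1$. As $\D$ is dense, there is a linear map $J:F_k\to\D$ with $P_{F_k}J=I$. The vectors $p_j=JP_{F_k}y_j$ tend to $0$ in a fixed finite-dimensional subspace of $\D$, and $y_j-p_j\perp F_k$. By \eqref{cross}, $|(B(y_j-p_j),y_j-p_j)|\to1$. It remains to normalize $y_j-p_j$.

\emph{Step 2. Choice of $m$.}

For such an $m$, put $d=(Bm,m)$ and define $z$ and $E'$ as in Definition \ref{succ}. On the space $\widetilde M=Q_kH\oplus\C m=E'\oplus\C z$ consider
\[
\widetilde L(c)=P_{\widetilde M}B|_{\widetilde M}+i\e^{-2}s_k(c)\,z\otimes z,\qquad\widetilde R(c)=(I+\widetilde L(c))^{-1}P_{\widetilde M}.
\]
Since $Q_kz=\e x_k$, the compression of $\widetilde L(c)$ to $Q_kH$ is $L_k(c)$. By \eqref{cross} and $h_0(m)\le|d|$, with respect to $Q_kH\oplus\C m$ we have
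\[
I+\widetilde L(c)=\begin{pmatrix}I+L_k(c)&O(|d|^{1/2})\\O(1)&d+O(1)\end{pmatrix}\qquad(|d|\to\infty),
\]
uniformly in $m$ and $c$. The upper left block has a contractive inverse, and its Schur complement is $d+O(|d|^{1/2})$. The formula for the inverse of a block matrix gives $\|\widetilde R(c)-R_k(c)\|=O(|d|^{-1/2})$. Fix $m$ so that
\begin{equation}\label{half}
\|\widetilde R(c)-R_k(c)\|\le2^{-k-2}\gamma\qquad(c\in[0,1]),
\end{equation}
and put $E_{k+1}=E'$.

\emph{Step 3. Choice of $x_{k+1}$, $s_{k+1}$ and $W_{k+1}$.}

Apply Lemma \ref{probe} with $r=\e^{-2}s_k(c_k)$. By \eqref{pr}, $h_\tau(g_j)\to0$ uniformly for $\tau\in W^{(j)}\cup\{0\}$. So \eqref{cross} shows that \eqref{pr} survives when $g_j$ is replaced by $g_j-P_{E'}g_j$, and we may assume that $g_j\perp E'$. It also shows that for each fixed $u\in\widetilde M$,
\begin{equation}\label{small}
\sup_{\tau\in W^{(j)}\cup\{0\}}\big(|(B_\tau u,g_j)|+|(B_\tau g_j,u)|\big)\to0.
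\end{equation}
Put
\[
z_j=\frac{z+g_j}{\|z+g_j\|},\qquad r_j=\frac{\im(Bg_j,g_j)}{\|z+g_j\|^2}.
\]
Let $U_j:\widetilde M\to H$ be the isometry which fixes $E'$ pointwise and maps $z$ to $z_j$. It converges in norm to the inclusion map. Computing matrix entries with \eqref{pr} and \eqref{small}, we find
\begin{equation}\label{two}
U_j^*BU_j-ir_j\,z\otimes z\to P_{\widetilde M}B|_{\widetilde M},\qquad\sup_{\tau\in W^{(j)}}\|U_j^*B_\tau U_j-\widetilde L(c_k)\|\to0.
\end{equation}
For a large $j$, define
\[
x_{k+1}=z_j,\qquad s_{k+1}=\e^{-2}s_k-r_j,\qquad W_{k+1}=W^{(j)}.
\]
Then $Q_{k+1}=U_jU_j^*$. The first limit in \eqref{two} says that $U_j^*L_{k+1}(c)U_j\to\widetilde L(c)$ uniformly in $c$. All the operators involved are accretive, so the corresponding resolvents converge uniformly as well. In view of \eqref{half}, a sufficiently large $j$ gives \eqref{ind1}, \eqref{ind2} and $\|x_{k+1}-z\|\le\eta_k$. The induction is complete.

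\emph{Step 4. Passage to the limit.}

Let $P$ be the projection of Lemma \ref{glue}, and let $M=PH$. By \eqref{ind1}, $R_k(c)$ converges in norm, uniformly in $c$. The limit $R(c)=PR(c)P$ is compact and norm continuous, and $\|R(c)-R_0(c)\|\le\gamma$.

Using \eqref{close} at $0$ and at $\tau$, we get $\|(PB_\tau P-Q_kB_\tau Q_k)Q_k\|\le2/k$ for $\tau\in W_k$. The resolvent identity then gives
\begin{equation}\label{res}
\|(I+PB_\tau P)^{-1}f-(I+Q_kB_\tau Q_k)^{-1}f\|\le2\|f\|/k\qquad(f\in E_k,\ \tau\in W_k).
\end{equation}
Fix $t>0$ and $c\in[0,1]$. Let $k\to\infty$ along a subsequence on which $c_{k-1}\to c$, and choose $\tau_k=t/n_k\in W_k$. By \eqref{ind2} and \eqref{res}, $(I+PB_{\tau_k}P)^{-1}\to R(c)$ strongly on $\bigcup_lE_l$, and hence on $M$.

For $u\in\bigcup_lE_l$ we have $(I+PB_{\tau_k}P)u\to u+PBu$, so that $u=R(c)(u+PBu)$. Thus the range of $R(c)$ is dense in $M$. By (TK), $R(c)=(I+G_c)^{-1}P$, where $-G_c$ generates a contraction semigroup on $M$, and
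\[
(PT(t/n_k)P)^{n_k}\to e^{-tG_c}P\quad\text{strongly}.
\]
Lemma \ref{distinct} finishes the proof.
\end{proof}

We come to the convergence theorem. Under (R), a non-zero multiple of the form $(Bu,v)$ on $D(A)$ is sectorial, hence closable \cite[Theorem VI.1.27]{Ka1}. Denote the closure of $(Bu,v)$ by $\fb$ and its domain by $V$. The proof below follows the variational pattern of \cite{Ka2}. The additional ingredient is the estimate \eqref{avg}.

\begin{theorem}\label{conv}
Assume (R), and let $P$ be an orthogonal projection such that $V\cap PH$ is dense in $PH$. Let $G$ be the operator in $PH$ associated with the restriction of $\fb$ to $V\cap PH$. Then $(e^{\frac tnA}P)^n\to e^{-tG}P$ strongly for every $t>0$.
\end{theorem}

\begin{proof}
After a shift we may assume that $T$ is bounded and holomorphic in a sector, and that for some $\sigma=\pm1$ and $C\ge1$
\[
\re(Bu,u)\ge\|u\|^2,\qquad\sigma\im(Bu,u)\le C\re(Bu,u)\qquad(u\in D(A)).
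\]
With $\nu=2C+i\sigma$ we have $\re\,\nu\fb(u,u)\ge\frac12|\fb(u,u)|$. So $V$ is a Hilbert space with the norm $(\re\,\nu\fb(u,u))^{1/2}$, the form $\fb$ is bounded on it, and $D(A)$ is dense in it. Put $M=PH$. The restriction of $\nu\fb$ to $V\cap M$ is closed, sectorial and densely defined in $M$. Hence $G$ is densely defined, and it is accretive.

\emph{Step 1. An estimate for averages.}

For $x\in H$ put $y=\tau^{-1}\int_0^\tau T(s)x\,ds$, so that $y\in D(A)$ and $By=B_\tau x$. The function
\[
\psi(\zeta)=\frac1{1-e^{-\zeta}}-\frac1\zeta
\]
is holomorphic for $\re\zeta>0$. In each sector $|\arg\zeta|\le\varphi<\pi/2$ it is $\frac12+O(|\zeta|)$ at $0$ and $1+O(|\zeta|^{-1})$ at infinity. Since $-B$ generates a bounded holomorphic semigroup, the functional calculus for sectorial operators gives $C_1:=\sup_{\tau>0}\|\psi(\tau B)\|<\infty$ (see \cite[Proposition 2.6.11]{Ha}), and $x-y=\psi(\tau B)(x-T(\tau)x)$.

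Contractivity gives $\|x-T(\tau)x\|^2\le2\tau h_\tau(x)$. It follows that $|(B_\tau x,x-y)|\le2C_1h_\tau(x)$. As $(By,y)=(B_\tau x,x)-(B_\tau x,x-y)$, we obtain
\begin{equation}\label{avg}
\|x-y\|^2\le2C_1^2\tau h_\tau(x),\qquad|(By,y)|\le(1+2C_1)|(B_\tau x,x)|.
\end{equation}

\emph{Step 2. Weak convergence of the resolvents.}

Fix $f\in M$, put $u_\tau=(I+PB_\tau P)^{-1}f\in M$, and let $y_\tau$ be the average of $u_\tau$ as in Step 1. Then $\|u_\tau\|\le\|f\|$ and $|(B_\tau u_\tau,u_\tau)|\le2\|f\|^2$. By \eqref{avg}, $y_\tau$ is bounded in $V$, and $u_\tau-y_\tau\to0$ in $H$ as $\tau\to0$. For $v\in V\cap M$ we have
\[
(f,v)=(u_\tau,v)+\fb(y_\tau,v).
\]
Hence every weak limit point $u$ of $y_\tau$ in $V$ lies in $V\cap M$ and satisfies $(f,v)=(u,v)+\fb(u,v)$. This means that $(I+G)u=f$, which determines $u$. So $y_\tau\to u$ weakly in $V$, and $u_\tau\to u$ weakly in $H$.

\emph{Step 3. Strong convergence.}

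Let $h$ be the Hermitian part of $\fb$. For $v\in D(A)$,
\[
h_\tau(u_\tau,v)=\tfrac12\big(\fb(y_\tau,v)+(u_\tau,B_\tau v)\big)\to h(u,v).
\]
Since $h_\tau(u_\tau)\ge2\re h_\tau(u_\tau,v)-h_\tau(v)$, we get $\liminf h_\tau(u_\tau)\ge2\re h(u,v)-h(v,v)$. Letting $v\to u$ in $V$ gives $\liminf h_\tau(u_\tau)\ge h(u,u)$. But
\[
\|u_\tau\|^2+h_\tau(u_\tau)=\re(f,u_\tau)\to\re(f,u)=\|u\|^2+h(u,u).
\]
Therefore $\limsup\|u_\tau\|\le\|u\|$, and $u_\tau\to u$ in norm. The limit operator $(I+G)^{-1}$ has the dense range $D(G)$. The theorem follows from (TK) and the identity $(T(\tau)P)^n=T(\tau)(PT(\tau)P)^{n-1}$ for $n\ge2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ generate a $C_0$-semigroup on a complex Hilbert space $H$, and let $\D$ be any core for $A$. Within each of the three groups below, the statements are equivalent.
\begin{itemize}
\item[(i)] $A$ is bounded.
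\item[(i$'$)] \eqref{pro} converges strongly for every bounded projection and every $t>0$.
\item[(i$''$)] For each $\D$-regular bounded projection, \eqref{pro} converges weakly for at least one $t>0$.
\end{itemize}
\begin{itemize}
\item[(ii)] $-A$ is associated with a densely defined closed sectorial form.
\item[(ii$'$)] \eqref{pro} converges strongly for every orthogonal projection and every $t>0$.
\item[(ii$''$)] For each orthogonal projection of rank one, \eqref{pro} converges weakly for at least one $t>0$.
\end{itemize}
\begin{itemize}
\item[(iii)] $e^{tA}$ is holomorphic and quasi-contractive, and the numerical range of $A$ lies in a sector of opening less than $\pi$.
\item[(iii$'$)] \eqref{pro} converges strongly for every regular orthogonal projection and every $t>0$.
\item[(iii$''$)] For each $\D$-regular orthogonal projection, \eqref{pro} converges weakly for at least one $t>0$.
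\end{itemize}
\end{theorem}

\begin{proof}
In each group the second statement clearly implies the third. The first implies the second by Theorem \ref{known} in groups (i) and (ii), and by Theorem \ref{conv} in group (iii).

A weakly convergent sequence of operators is bounded. So Theorems \ref{growth} and \ref{osc} give (iii$''$) $\Rightarrow$ (iii). If $A$ is unbounded, apply Theorem \ref{growth} with the scalar product of Theorem \ref{known}(c). The resulting projection is bounded and $\D$-regular for the original scalar product, and it violates (i$''$). Thus (i$''$) $\Rightarrow$ (i).

It remains to prove (ii$''$) $\Rightarrow$ (ii), which we do by refining the construction of \cite{M1}. Assume that (ii) fails. We choose unit vectors $g_k\in D(A)$ recursively, and put $\zeta_k=(Bg_k,g_k)$. After choosing $g_k$, we take a window $W_k$ of order $k$ on which
\[
|(B_\tau g_k,g_k)-\zeta_k|<1/k,\qquad\tau|\zeta_k|^2\le1/k.
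\]
The operators $B_\tau$, $\tau\in W_k$, are uniformly bounded. If each $g_{k+1}$ is taken close enough to $g_k$, the sequence therefore converges to a unit vector $g$ with
\[
|(B_\tau g,g)-\zeta_k|<2/k\qquad(\tau\in W_k,\ k\ge1).
\]
Let $P=g\otimes g$. Fix $t>0$, and for large $k$ choose $\tau_k=t/n_k\in W_k$. Then
\[
(PT(\tau_k)P)^{n_k}=a_kP,\qquad a_k=\big(1-\tau_k(B_{\tau_k}g,g)\big)^{n_k}.
\]

If the semigroup is not quasi-contractive, Step 1 of the proof of Theorem \ref{growth} allows us to make $\re\zeta_k\le-k-2$. Then $|a_k|\ge(1+k\tau_k)^{n_k}\ge kt$, so $(a_k)$ diverges.

Otherwise we may assume that the semigroup is contractive, and (S$_\sigma$) fails for some $\sigma$. There are vectors $y\in D(A)$ with $\im(By,y)=\sigma/k$ and $\|y\|^2+h_0(y)$ arbitrarily small. By \eqref{cross}, we can take $g_{k+1}=(g_k+y)/\|g_k+y\|$ so that
\[
|\zeta_{k+1}-\zeta_k-i\sigma/k|<2^{-k}.
\]
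Then $\re\zeta_k$ converges, while $\sigma\im\zeta_k$ tends to infinity with steps tending to $0$. Hence $(e^{-t\zeta_k})$ diverges. If $\re\zeta\ge0$ and $|1-\tau\zeta|\le1$, then $|(1-\tau\zeta)^n-e^{-n\tau\zeta}|\le n\tau^2|\zeta|^2/2$. This shows that $a_k-e^{-t\zeta_k}\to0$, and again $(a_k)$ diverges. In both cases (ii$''$) fails.
\end{proof}

Condition (iii) is strictly weaker than (ii). To see this, let
\[
B=\bigoplus_{k\ge1}k\begin{pmatrix}\frac12+i&1\\0&\frac12+i\end{pmatrix}.
\]
The numerical range of the $k$-th block is the closed disc with centre $k(\frac12+i)$ and radius $k/2$. It lies in the closed first quadrant and contains $ik$. The $k$-th block of $e^{-\zeta B}$ has norm at most $(1+k|\zeta|)\exp(-k\re(\zeta(\frac12+i)))$, which is bounded uniformly in a small sector about the positive axis. So $A=-B$ satisfies (iii) but not (ii). The operator $-(B\oplus B^*)$ generates a holomorphic contraction semigroup and does not satisfy (iii).

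\begin{corollary}\label{zeno}
Let $S$ be an unbounded self-adjoint operator, and let $\D$ be a core for $S$. There is an orthogonal projection $P$, with $\D\cap PH$ dense in $PH$, such that $(Pe^{-itS/n}P)^n$ converges weakly for no real $t\ne0$.
\end{corollary}

\begin{proof}
If $e^{-itS}$ were a holomorphic semigroup, it would map $H$ into $D(S)$, which is impossible for a unitary group with unbounded generator. So Theorem \ref{osc} applies to $A=-iS$. Negative times follow by taking adjoints.
\end{proof}

For example, one may take $S=-\Delta$ on $L^2(\R^d)$ and $\D=C_c^\infty(\R^d)$. Then $S\ge0$ and $S^{1/2}P$ is densely defined, so the corollary contradicts \cite[Theorem 1.1]{EI2}. It does not conflict with the $L^2_{\rm loc}$ convergence proved in \cite{EI1}, because the exceptional indices $n$ depend on $t$. Our projections are built for the purpose, and we make no claim about particular ones, such as multiplication by the indicator function of a domain.

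Finally, we show that the same construction works when the projection is replaced by a second unitary group.

\begin{theorem}\label{unitary}
There are non-negative self-adjoint operators $S$ and $K$ on $\ell^2$, with $D(S)\cap D(K)$ dense, such that $(e^{-itS/n}e^{-itK/n})^n$ converges weakly for no $t>0$.
\end{theorem}

\begin{proof}
Let $(m_k)_{k\ge0}$ be the standard basis, and let $Q_k$ be the orthogonal projection onto $M_k={\rm span}\{m_0,\dots,m_k\}$. For numbers $0<\e_k\le1/(k+2)$ to be chosen, put $x_0=m_0$ and
\[
e_k=\sqrt{1-\e_k^2}\,x_k-\e_km_{k+1},\qquad x_{k+1}=\e_kx_k+\sqrt{1-\e_k^2}\,m_{k+1}.
\]
The vectors $e_0,\dots,e_{k-1},x_k$ form an orthonormal basis of $M_k$, and $x_k\to0$ weakly. So $(e_k)$ is an orthonormal basis of $\ell^2$. Define $Se_k=\lambda_ke_k$ and $Km_k=d_km_k$, with $\lambda_k,d_k\ge0$ to be chosen and $d_0=0$. Every $e_k$ lies in $D(S)\cap D(K)$.

For $c\in[0,1]$ put $s_0(c)=c$ and $s_{k+1}(c)=\e_k^{-2}\big(s_k(c)-(1-\e_k^2)\lambda_k\big)$. On $M_k$ define
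\[
S_k(c)=\sum_{j<k}\lambda_j\,e_j\otimes e_j+s_k(c)\,x_k\otimes x_k,\qquad L_k(c)=i\big(S_k(c)+K|_{M_k}\big),
\]
and let $R_k(c)=(I+L_k(c))^{-1}Q_k$. The compression of $L_{k+1}(c)$ to $M_k$ is $L_k(c)$. Let $\gamma$ be given by Lemma \ref{distinct} for $x=m_0$ and $\zeta_0=0$.

Suppose that $L_k$ is known. We choose $\lambda_k$, $\e_k$ and $d_{k+1}$ in this order. Call a triple $(t,n,c)$, with $t\in[\frac1{k+1},k+1]$, $n\in\mathbb N$ and $c\in[0,1]$, \emph{resonant} if
\[
\lambda_k-2\pi n/t=s_k(c).
\]
Take $\lambda_k>k+\max|s_k|$ so large that, for every resonant triple,
\[
\big\|(e^{-itS_k(c)/n}e^{-itK/n})^n-e^{-tL_k(c)}\big\|\le\tfrac1{k+1}\quad\text{on }M_k.
\]
This is possible because Lie's formula for matrices holds uniformly on bounded sets, and a large $\lambda_k$ forces $n$ to be large.

The resonant $n$ are bounded, so we can choose $\e_k$ with $3n\e_k\le1/(k+1)$ for all of them. For a resonant triple and $\tau=t/n$ we have $e^{-i\tau\lambda_k}=e^{-i\tau s_k(c)}$. Hence $e^{-i\tau S}$ and $e^{-i\tau S_k(c)}$ agree on $e_0,\dots,e_{k-1}$, and differ on $x_k$ by at most $2\|x_k-e_k\|\le3\e_k$. Since $M_k$ is invariant under $K$, telescoping gives
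\begin{equation}\label{lie}
\big\|(e^{-itS/n}e^{-itK/n})^nQ_k-e^{-tL_k(c)}Q_k\big\|\le\tfrac2{k+1}
\end{equation}
for every resonant triple, whatever the later choices are. Lastly, as in Step 2 of the proof of Theorem \ref{osc}, a large $d_{k+1}$ gives \eqref{ind1}.

Let $R(c)=\lim R_k(c)$. This operator is compact and norm continuous, and lies within $\gamma$ of $R_0(c)$. Its range is dense, since $R_k(c)\big(e_j+i(S+K)e_j\big)=e_j$ for $k>j$.

Fix $t>0$ and $c\in[0,1]$. The slope of $s_k$ tends to infinity. So for all large $k$ there are resonant triples $(t,n_k,c_k)$ with $c_k\to c$, and $n_k\to\infty$. Extend $L_k(c_k)$ by zero to $\ell^2$. Then $(I+L_k(c_k))^{-1}\to R(c)$ strongly. By (TK) we have $R(c)=(I+G_c)^{-1}$, and by \eqref{lie} the products with index $n_k$ converge strongly to $e^{-tG_c}$. By Lemma \ref{distinct} these limits are not all equal.
\end{proof}

\begin{thebibliography}{99}

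\bibitem{AB} W. Arendt, C. J. K. Batty, Absorption semigroups and Dirichlet boundary conditions, Math. Ann. 295 (1993), 427--448.

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, Vector-valued Laplace Transforms and Cauchy Problems, Birkh\"auser, 2001.

\bibitem{Ca} V. Cachia, Note on a product formula for unitary groups, arXiv:math/0404409.

\bibitem{Ch} P. R. Chernoff, Product Formulas, Nonlinear Semigroups, and Addition of Unbounded Operators, Mem. Amer. Math. Soc. 140, 1974.

\bibitem{EN} K.-J. Engel, R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.

\bibitem{EI1} P. Exner, T. Ichinose, A product formula related to quantum Zeno dynamics, Ann. Henri Poincar\'e 6 (2005), 195--215.

\bibitem{EI2} P. Exner, T. Ichinose, Note on a product formula related to quantum Zeno dynamics, Ann. Henri Poincar\'e 22 (2021); arXiv:2012.15061.

\bibitem{EINZ} P. Exner, T. Ichinose, H. Neidhardt, V. A. Zagrebnov, Zeno product formula revisited, Integral Equations Operator Theory 57 (2007), 67--81.

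\bibitem{ExN} P. Exner, H. Neidhardt, Trotter--Kato product formula for unitary groups, arXiv:0907.1199.

\bibitem{Ha} M. Haase, The Functional Calculus for Sectorial Operators, Birkh\"auser, 2006.

\bibitem{Ka1} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{Ka2} T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in: Topics in Functional Analysis, Academic Press, 1978, 185--195.

\bibitem{M1} M. Matolcsi, On the relation of closed forms and Trotter's product formula, J. Funct. Anal. 205 (2003); arXiv:math/0611933.

\bibitem{M2} M. Matolcsi, On quasi-contractivity of $C_0$-semigroups on Banach spaces, Arch. Math. 83 (2004); arXiv:math/0611935.

\bibitem{MS} M. Matolcsi, R. Shvidkoy, Trotter's product formula for projections, Arch. Math. 81 (2003), 309--317.

\end{thebibliography}

\end{document}
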